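\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}
\usepackage[margin=31mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\renewcommand{\baselinestretch}{1.12}

\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Restricted degree-diameter problems]{Asymptotic solutions of\\ restricted degree-diameter problems}
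\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $k$, the largest graphs with maximum degree $\Delta$ and diameter $k$ are now known to have $(1+o(1))\Delta^k$ vertices. We prove that the counting bound remains asymptotically attainable when the vertices are divided into finitely many parts, with any prescribed proportions and any prescribed degrees between the parts. We then solve three restricted problems. For $k\geq3$ and $\Delta^{k-1}\ll n\ll\Delta^k$, we find asymptotically the least number of edges in an $n$-vertex graph with maximum degree $\Delta$ and diameter $k$, a problem posed by Erd\H{o}s and R\'enyi in 1962. For $k\geq2$, the largest 3-colourable graphs have $(1-4^{-\floor{k/2}}+o(1))\Delta^k$ vertices, and the largest triangle-free graphs have $(1+o(1))\Delta^k$ vertices. The case $k=2$ of the last result determines the constant in a problem of Erd\H{o}s and Pach.
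\end{abstract}

\maketitle

\section{Introduction}

Write $N(\Delta,k)$ for the largest order of a graph whose degrees are at most $\Delta$ and whose diameter is at most $k$. The \emph{degree-diameter problem}, surveyed in \cite{MS}, is to estimate this number. Throughout, $k$ is fixed and $\Delta\to\infty$. Counting the paths that leave one vertex gives the Moore bound
\[
N(\Delta,k)\leq 1+\Delta\sum_{i=0}^{k-1}(\Delta-1)^i=(1+o(1))\Delta^k .
\]
Bollob\'as \cite{Bol} conjectured that this is asymptotically correct. Cames van Batenburg and Korsky recently proved the conjecture.

\begin{theorem}[\cite{CK}]\label{thm:CK}
For every fixed $k\geq1$, we have $N(\Delta,k)=(1+o(1))\Delta^k$.
\end{theorem}

Let $N(\Delta,k,\GG)$ be the corresponding maximum over a graph class $\GG$. Pineda-Villavicencio and Wood \cite{PW} found its order of magnitude for several classes, including graphs of given average degree, 3-colourable graphs and triangle-free graphs. For these classes their upper and lower bounds differ by a factor that is exponential in $k$.

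Theorem~\ref{thm:CK} does not by itself close this gap. For instance, the product with $K_3$ used in \cite{PW} turns the graphs of Theorem~\ref{thm:CK} into 3-colourable graphs with only about $3\cdot2^{-k}\Delta^k$ vertices. The reason is that $K_3$ has about $2^k/3$ walks of length $k$ between two given vertices, and in the product they all lead to the same places. Our main theorem says that such walks can always be made to lead to different places.

A \emph{template} is a pair $(A,\mu)$, where $A$ is a non-negative real $t\times t$ matrix, $\mu$ is a positive vector, and $\mu_iA_{ij}=\mu_jA_{ji}$ for all $i,j$. Think of $\mu_i$ as the size of the $i$-th part of a graph, and of $A_{ij}$ as the degree from part $i$ to part $j$.

\begin{theorem}\label{thm:Main}
Fix a template $(A,\mu)$ and an integer $k\geq1$. For all large $\Delta$ there is a graph with a vertex partition $V_1,\dots,V_t$ such that, for all $i$ and $j$,
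\begin{enumerate}[\upshape(a)]
\item $|V_i|=(1+o(1))\mu_i\Delta^k$;
\item each vertex of $V_i$ has at most $A_{ij}\Delta$ neighbours in $V_j$;
\item if $(A^k)_{ij}\geq\mu_j$, then $\dist(u,v)\leq k$ for all $u\in V_i$ and $v\in V_j$.
\end{enumerate}
\end{theorem}

The condition in (c) is necessary. Indeed, by (b), at most $(A^k)_{ij}\Delta^k+O(\Delta^{k-1})$ vertices of $V_j$ lie within distance $k$ of a vertex of $V_i$. So for every template, counting walks is the only obstruction. The case $t=1$ is Theorem~\ref{thm:CK}, which we use as a black box. The proof of Theorem~\ref{thm:Main} is in Section~\ref{sec:Templates}.

The table lists the restricted problems that we solve, with new results in bold. Each entry is correct up to a factor $1+o(1)$.

\medskip
\begin{center}
\begin{tabular}{llr}
\hline
class & diameter & largest order\\\hline
all graphs \cite{CK} & $k\geq1$ & $\Delta^k$\\
\bf average degree $d$, $1\ll d\ll\Delta$ & $k\geq3$ & $\kappa_k\,d\,\Delta^{k-1}$\\
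\bf 3-colourable & $k\geq2$ & $(1-4^{-\floor{k/2}})\Delta^k$\\
\bf $c$-colourable, $c\geq3$ & $k$ even or $k\geq c$ & $(1-(c-1)^{-2\floor{k/2}})\Delta^k$\\
\bf triangle-free 3-colourable & $k\geq4$ & $(1-4^{-\floor{k/2}})\Delta^k$\\
\bf triangle-free & $k\geq2$ & $\Delta^k$\\
\hline
\end{tabular}
\end{center}
\medskip

We begin with average degree. For $k\geq3$ define
\[
\kappa_k:=\max_{0\leq\theta\leq1}\frac{\theta^2(1-\theta)^{k-2}}{1+\theta}\quad(k\text{ odd}),\qquad
\kappa_k:=\max_{0\leq\theta\leq1}\frac{\theta^2(1-\theta)^{k/2-1}}{2}\quad(k\text{ even}).
\]
Thus $\kappa_3=\frac12(5\sqrt5-11)$ and $\kappa_4=\frac2{27}$. The bounds in \cite{PW} for average degree $d$ are roughly $\frac d8(\Delta/4)^{k-1}$ and $2d\Delta^{k-1}$. In Section~\ref{sec:Degree} we show that the answer is $(\kappa_k+o(1))d\Delta^{k-1}$ whenever $1\ll d\ll\Delta$, and also for infinitely many fixed $d$. For example, average degree $3$ and diameter $4$ allow $(\frac29+o(1))\Delta^3$ vertices.

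This problem is old. Erd\H{o}s and R\'enyi \cite{ER} asked for the least number $e_k(n,\Delta)$ of edges in an $n$-vertex graph with maximum degree at most $\Delta$ and diameter at most $k$; see also \cite{ERS} and \cite[Chapter~IV]{Bol}. For $\Delta^{k-1}\ll n\ll\Delta^k$, counting gives $e_k(n,\Delta)\geq(1-o(1))n^2/\Delta^{k-1}$, and for $k=2$ this is the truth \cite{ERS}. We prove that for every $k\geq3$, throughout this range,
\[
e_k(n,\Delta)=(1+o(1))\,\frac{n^2}{2\kappa_k\,\Delta^{k-1}} .
\]
We know of no earlier determination of the constant for any $k\geq3$.

Section~\ref{sec:Colour} treats graphs of bounded chromatic number. The lower bounds are immediate from Theorem~\ref{thm:Main}. The matching upper bounds come from eigenvalues, and show that these classes miss the Moore bound by a constant factor.

Section~\ref{sec:Triangle} shows that forbidding triangles costs nothing asymptotically. The case $k=2$ has its own history. Erd\H{o}s and Pach asked how small the maximum degree of a triangle-free $n$-vertex graph of diameter $2$ can be. The Moore bound gives $\sqrt{n-1}$ as a lower bound, and Hanson and Seyffarth \cite{HS} proved that $\sqrt n$ is the right order. The best upper bound known to us is $(2/\sqrt3+o(1))\sqrt n$, due to F\"uredi and Seress \cite{FS}. Bloom \cite{Bloom} records Alon's belief that the answer is $(1+o(1))\sqrt n$. We confirm this by a direct construction that does not use Theorem~\ref{thm:Main}.

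We write $[t]:=\{1,\dots,t\}$, and $\one$ for the all-ones vector. Inequalities between vectors or matrices are entrywise.

\section{Basic Constructions}

We collect three tools. In a multigraph, each edge (including each loop) has two orientations, called \emph{darts}. The reverse of a dart $e$ is written $\bar e$. A walk is a sequence of consecutive darts.

\begin{lemma}\label{lem:Routes}
For all $k\geq1$ and $\eps>0$ there are an integer $D$, a multigraph $X$, and a set $\RR$ of walks of length $k$ in $X$, called \emph{routes}, such that:
\begin{enumerate}[\upshape(a)]
\item at most $D$ darts leave each vertex, and $(1-\eps)D^k\leq|V(X)|\leq D^k$;
\item no route repeats an edge;
\item for each unordered pair of vertices $x,y$, possibly equal, exactly one route has ends $x$ and $y$;
\item if $k=1$, then each edge lies on exactly one route.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $D$, Theorem~\ref{thm:CK} gives a graph with maximum degree at most $D-2k$, diameter at most $k$, and at least $(1-\eps)D^k$ vertices. Attach $k$ loops to each vertex. For each pair, take a shortest path, in one of its two directions, and extend it to length $k$ by distinct loops. Every vertex is reached from a fixed vertex by a walk of length $k$, so $|V(X)|\leq D^k$. If $k=1$, then $X$ is a complete graph with one loop at each vertex, which gives (d).
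\end{proof}

Let $M$ be a $t\times t$ matrix of non-negative integers. An \emph{$M$-walk} from $i_0$ to $i_k$ is a sequence $(i_0,\ell_1,i_1,\dots,\ell_k,i_k)$ with $i_s\in[t]$ and with integer \emph{labels} $0\leq\ell_s<M_{i_{s-1}i_s}$. There are $(M^k)_{ij}$ such walks from $i$ to $j$. The next lemma is the standard device of enumerative coding; see Cover \cite{Cover}.

\begin{lemma}\label{lem:Rank}
There are integers $r_{s,j}(i,i',\ell)$ such that, for all $i,j\in[t]$, the \emph{rank}
\[
\sum_{s=1}^k r_{s,j}(i_{s-1},i_s,\ell_s)
\]
takes each value in $\{0,1,\dots,(M^k)_{ij}-1\}$ exactly once on the $M$-walks from $i$ to $j$.
\end{lemma}

\begin{proof}
Order the $M$-walks from $i$ to $j$ lexicographically by $(i_1,\ell_1,i_2,\ell_2,\dots)$, and put
\[
r_{s,j}(i,i',\ell):=\sum_{h<i'}M_{ih}(M^{k-s})_{hj}+\ell\,(M^{k-s})_{i'j}.
\]
The $s$-th term of the rank of a walk counts the earlier walks that first differ from it at step $s$.
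\end{proof}

The last tool is the generalised de Bruijn graph of Imase and Itoh \cite{II}.

\begin{lemma}\label{lem:deBruijn}
For all $n,k\geq1$ there is an $n$-vertex graph with diameter at most $k$ and maximum degree at most $2\ceil{n^{1/k}}$.
\end{lemma}

\begin{proof}
Let $r:=\ceil{n^{1/k}}$. Draw an arc from $x\in\mathbb{Z}_n$ to $rx+a$ for $0\leq a<r$. All indegrees and outdegrees equal $r$. In $k$ steps $x$ reaches $r^kx+a$ for every $0\leq a<r^k$, and hence every vertex. Take the underlying graph.
\end{proof}

\section{Templates}\label{sec:Templates}

This section proves Theorem~\ref{thm:Main}. The graph is built over the multigraph $X$, in the manner of a voltage lift \cite{GT}, and each of its vertices carries two vectors over a prime field. Along a route, one coordinate of the first vector accumulates the rank of the $M$-walk being followed. Different $M$-walks therefore reach different parallel hyperplanes. The second vector ensures that each $M$-walk reaches the whole of its hyperplane.

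The parameter $\delta$ below is needed only in Section~\ref{sec:Degree}. For Theorem~\ref{thm:Main}, take $\delta=1$.

\begin{lemma}\label{lem:Core}
Let $k,D,X$ be as in Lemma~\ref{lem:Routes}, and let $t,\delta\geq1$ be integers. There are integers $f\geq0$ and $p_0$ with the following property. For every prime $p\geq p_0$ and every symmetric $t\times t$ matrix $M$ of non-negative integers, there is a graph with a vertex partition $U_1,\dots,U_t$, and a permutation $\rho$ of its vertices that preserves each part, such that:
\begin{enumerate}[\upshape(a)]
\item $|U_i|=|V(X)|\,p^{kf+1}$;
\item each vertex of $U_i$ has at most $DM_{ij}\,p^f$ neighbours in $U_j$;
\item if $\delta^2(M^k)_{ij}\geq p$, then for all $u\in U_i$ and $v\in U_j$ there are $a,b\in\{0,\dots,\delta-1\}$ with $\dist(\rho^au,\rho^bv)\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The equations.} Start with the set $I$ of \emph{coordinates} $(R,j,s)$, where $R\in\RR$, $j\in[t]$ and $0\leq s\leq k$. Let $e$ be a dart, let $i,i'\in[t]$, and let $0\leq\ell<M_{ii'}$. The \emph{forward equations} of $(e,i,i',\ell)$, in unknown vectors $\xi,\xi'\in\F_p^I$, are
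\begin{equation}\label{eq:Forward}
\xi'(R,j,s)=\xi(R,j,s-1)+r_{s,j}(i,i',\ell).
\end{equation}
There is one for each route $R$ whose $s$-th dart is $e$ and each $j\in[t]$, except that when $s=k$ we take only $j=i'$. The \emph{backward equations} of $(e,i,i',\ell)$ are the forward equations of $(\bar e,i',i,\ell)$ with $\xi$ and $\xi'$ exchanged.

The total number $m_e$ of forward and backward equations depends only on the edge underlying $e$. Let $m:=\max_e m_e$. For each edge, add $m-m_e$ new \emph{padding} coordinates $\iota$ to $I$, and impose the equations $\xi'(\iota)=\xi(\iota)$ on both darts of that edge. If $k=1$ there is no padding, since $m_e=1$ for all $e$ by Lemma~\ref{lem:Routes}(d).

Call the resulting system of $m$ equations $\Sigma(e,i,i',\ell)$. Each equation ties one coordinate of $\xi$ to one coordinate of $\xi'$. No coordinate of $\xi$ or of $\xi'$ occurs twice, because no route repeats an edge. Put $f:=|I|-m$. Then for each $\xi$ the system has exactly $p^f$ solutions $\xi'$. Neither $I$ nor $f$ depends on $p$ or $M$.

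\smallskip\emph{Chains.} Fix a route $R=(e_1,\dots,e_k)$ and an $M$-walk $(i_0,\ell_1,\dots,i_k)$, and put $j:=i_k$. Consider the combined system
\begin{equation}\label{eq:System}
(\xi_{s-1},\xi_s)\text{ satisfies }\Sigma(e_s,i_{s-1},i_s,\ell_s)\qquad(1\leq s\leq k).
\end{equation}
Arrange its $(k+1)|I|$ scalar unknowns in layers $0,\dots,k$, and join two unknowns when they share an equation. An unknown is joined to at most one unknown in each adjacent layer. So the components are paths that move monotonically through the layers; we call them \emph{chains}. There are $(k+1)|I|-km=|I|+kf$ chains. On each chain, one value may be chosen freely and it determines the others.

We claim that the only chain meeting both layer $0$ and layer $k$ is
\[
\xi_0(R,j,0),\ \xi_1(R,j,1),\ \dots,\ \xi_k(R,j,k).
\]
This is a chain by \eqref{eq:Forward}. Conversely, a chain that meets all layers uses an equation from each of $e_1,\dots,e_k$. It does not use a padding coordinate: there is none if $k=1$, and otherwise $e_1$ and $e_2$ belong to different edges. So its coordinates are $(R',j',s_0),\dots,(R',j',s_k)$, where consecutive $s_h$ differ by $1$. Since $R$ does not repeat an edge, the sequence $s_0,\dots,s_k$ never turns back. It is therefore $0,\dots,k$ or $k,\dots,0$.

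In the second case $R'$ is the reverse of $R$. This is impossible by Lemma~\ref{lem:Routes}(c), because $R$ differs from its reverse. In the first case $R'=R$, and the exception for $s=k$ forces $j'=j$. This proves the claim.

It follows that prescribed vectors $\xi_0,\xi_k$ extend to a solution of \eqref{eq:System} if and only if
\begin{equation}\label{eq:Rank}
\xi_k(R,j,k)-\xi_0(R,j,0)=\text{the rank of the $M$-walk}\pmod p.
\end{equation}
When they do, the extensions form a coset of the space $Z$ of solutions of the homogeneous system with $\xi_0=\xi_k=0$. The dimension of $Z$ is the number of chains that meet neither end layer. This number is
\[
z:=(|I|+kf)-(2|I|-1)=kf+1-|I| ,
\]
which is the same for all routes and all $M$-walks. The space $Z$ itself depends only on $R$ and $i_0,\dots,i_k$, and not on the labels.

\smallskip\emph{The second vector.} For each dart $e$, choose a linear map $\Lambda_e:\F_p^I\to\F_p^z$, independently and uniformly at random. For a route $R=(e_1,\dots,e_k)$, put
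\[
\Psi_R(\xi_0,\dots,\xi_k):=\sum_{s=1}^k\big(\Lambda_{e_s}\xi_{s-1}-\Lambda_{\bar e_s}\xi_s\big).
\]
The $2k$ darts here are distinct, so $\Psi_R$ sends each non-zero argument to a uniformly random vector. A space $Z$ as above has $(p^z-1)/(p-1)$ one-dimensional subspaces. Hence $\Psi_R$ fails to be injective on $Z$ with probability less than $1/(p-1)$.

There are at most $|\RR|t^{k+1}$ pairs $(R,Z)$. So for $p\geq p_0:=|\RR|t^{k+1}+1$ we can fix the maps $\Lambda_e$ so that $\Psi_R:Z\to\F_p^z$ is a bijection for all of them.

\smallskip\emph{The graph.} Let $U_i$ consist of all $(x,i,\xi,\zeta)$ with $x\in V(X)$, $\xi\in\F_p^I$ and $\zeta\in\F_p^z$. Join distinct vertices $(x,i,\xi,\zeta)$ and $(x',i',\xi',\zeta')$ if there are a dart $e$ from $x$ to $x'$ and a label $0\leq\ell<M_{ii'}$ such that
\[
(\xi,\xi')\text{ satisfies }\Sigma(e,i,i',\ell)\qquad\text{and}\qquad \zeta+\Lambda_e\xi=\zeta'+\Lambda_{\bar e}\xi' .
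\]
This relation is symmetric. Part (a) holds since $|I|+z=kf+1$. Part (b) holds since a neighbour in a given part is determined by $e$, $\ell$ and $\xi'$.

Consider $u=(x,i,\xi_0,\zeta_0)$ and $v=(y,j,\xi_k,\zeta_k)$, where the route $R$ runs from $x$ to $y$. Suppose that \eqref{eq:Rank} holds for some $M$-walk from $i$ to $j$. The extensions of $\xi_0,\xi_k$ form a coset of $Z$, so one of them satisfies $\Psi_R(\xi_0,\dots,\xi_k)=\zeta_k-\zeta_0$. Put $\zeta_s:=\zeta_{s-1}+\Lambda_{e_s}\xi_{s-1}-\Lambda_{\bar e_s}\xi_s$ for $0<s<k$. This gives a sequence of $k+1$ vertices from $u$ to $v$ in which consecutive terms are adjacent or equal. Thus $\dist(u,v)\leq k$.

Finally, let $W:=\ceil{p/\delta^2}$. Let $\rho$ add $W$ to every coordinate $\xi(R,j,0)$ and subtract $\delta W$ from every coordinate $\xi(R,j,k)$. To prove (c), we may assume by the symmetry of $M$ that the route runs from $x$ to $y$. Condition \eqref{eq:Rank} for the pair $\rho^au,\rho^bv$ reads
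\[
\xi_k(R,j,k)-\xi_0(R,j,0)=\text{rank}+aW+b\,\delta W\pmod p .
\]
Since $(M^k)_{ij}\geq W$, Lemma~\ref{lem:Rank} lets the rank take every value in $\{0,\dots,W-1\}$. The right-hand side then takes every value in $\{0,\dots,\delta^2W-1\}$, and so every value modulo $p$.
\end{proof}

We now pass from integer matrices to templates. Theorem~\ref{thm:Main} is the case $\delta=1$ of the following statement.

\begin{proposition}\label{prop:Templates}
Fix a template $(A,\mu)$ and integers $k,\delta\geq1$. For all large real $\Delta$ there is a graph satisfying \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:Main}, together with a permutation $\rho$ that preserves each $V_i$, such that the following holds. If $\delta^2(A^k)_{ij}\geq\mu_j$, then for all $u\in V_i$ and $v\in V_j$ there are $a,b\in\{0,\dots,\delta-1\}$ with $\dist(\rho^au,\rho^bv)\leq k$.
\end{proposition}

\begin{proof}
Fix $0<\eps<1$, and take $X$ and $D$ from Lemma~\ref{lem:Routes}. Choose $\nu>0$ and integers $n_i$ with $(1-\eps)\mu_i\leq n_i\nu\leq\mu_i$. Replace each index $i$ by $n_i$ copies. For a copy $g$ of $i$ and a copy $h$ of $j$, put $C_{gh}:=\nu A_{ij}/\mu_j$. The matrix $C$ is symmetric. The sum of $C_{gh}$ over the copies $h$ of $j$ lies between $(1-\eps)A_{ij}$ and $A_{ij}$. Hence
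\[
(C^k)_{gh}\geq(1-\eps)^{k-1}\,\nu\,(A^k)_{ij}/\mu_j .
\]

For a large prime $p$, define $L$ by $p=(1-\eps)^k\nu L^k$, and put $M_{gh}:=\floor{LC_{gh}}$. As $p\to\infty$ we have $(M^k)_{gh}\geq(1-o(1))L^k(C^k)_{gh}$. So for large $p$, the inequality $\delta^2(A^k)_{ij}\geq\mu_j$ implies $\delta^2(M^k)_{gh}\geq p$.

Apply Lemma~\ref{lem:Core} to $M$, and let $V_i$ be the union of the parts $U_g$ over the copies $g$ of $i$. Put $\Delta_p:=DLp^f$. Each vertex of $V_i$ has at most $A_{ij}\Delta_p$ neighbours in $V_j$, and
\[
|V_i|=n_i|V(X)|\,p^{kf+1}=(1-\eps)^k\,n_i\nu\,\frac{|V(X)|}{D^k}\,\Delta_p^k .
\]
This lies between $(1-\eps)^{k+2}\mu_i\Delta_p^k$ and $\mu_i\Delta_p^k$.

Now $\Delta_p$ is a constant times $p^{f+1/k}$, and the ratio of consecutive primes tends to $1$. So the largest $p$ with $\Delta_p\leq\Delta$ has $\Delta_p=(1-o(1))\Delta$. Letting $\eps$ tend to $0$ sufficiently slowly completes the proof.
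\end{proof}

The construction requires $\Delta$ to be very large in terms of $k$. It says nothing about fixed degree and growing diameter.

\section{Average Degree}\label{sec:Degree}

Let $\mathcal{A}_d$ be the class of graphs with average degree at most $d$. Fix $k\geq3$. For $0<\theta<1$, define
\[
\big(\alpha(\theta),\beta(\theta)\big):=
\begin{cases}
\big((1+\theta)/\theta,\ \theta(1-\theta)^{k-2}\big)&\text{if $k$ is odd,}\\
\big(2/\theta,\ \theta(1-\theta)^{k/2-1}\big)&\text{if $k$ is even.}
\end{cases}
\]
Then $\kappa_k$ is the maximum of $\beta(\theta)/\alpha(\theta)$. It is attained at a point $\theta_k\in(0,1)$, given by $\theta_k^2+\theta_k=2/(k-1)$ for odd $k$, and by $\theta_k=4/(k+2)$ for even $k$. Put $\alpha_k:=\alpha(\theta_k)$. For even $k$ this is $k/2+1$.

\begin{theorem}\label{thm:Average}
Let $k\geq3$, and let $d=d(\Delta)$ satisfy $1\leq d=o(\Delta)$. Then
\[
N(\Delta,k,\mathcal{A}_d)\leq(\kappa_k+o(1))\,d\,\Delta^{k-1}.
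\]
Equality holds if $d\to\infty$, and also if $d$ is a fixed positive integer multiple of $\alpha_k$.
\end{theorem}

We start with the upper bound, which rests on a matrix inequality.

\begin{lemma}\label{lem:Matrix}
Let $K$ be a symmetric non-negative matrix, and let $w$ be a non-negative vector with $w+K\one\leq\one$. Then
\[
\ip{w}{K^{k-2}w}\leq\kappa_k\,\Phi,\qquad\text{where }\Phi:=2\ip{\one}{w}+\ip{\one}{K\one}.
\]
\end{lemma}

\begin{proof}
The eigenvalues of $K$ lie in $[-1,1]$. Since $w\leq(I-K)\one$, the partial sums of $g:=\sum_{j\geq0}K^jw$ are at most $\one$. Thus $0\leq g\leq\one$ and $w=(I-K)g$.

Suppose that $k$ is odd. Then $\Phi\geq2\ip gw+\ip g{Kg}=\ip g{(2I-K)g}$, while
\[
\ip w{K^{k-2}w}=\ip g{K^{k-2}(I-K)^2g}.
\]
It therefore suffices that $\lambda^{k-2}(1-\lambda)^2\leq\kappa_k(2-\lambda)$ on $[-1,1]$. For $\lambda<0$ the left side is negative. For $\lambda\geq0$ this is the definition of $\kappa_k$, with $\theta=1-\lambda$.

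Suppose that $k$ is even. Put $h:=\sum_{j\geq0}K^{2j}w$, so that $g=h+Kh$ and $w=(I-K^2)h$. All vectors here are non-negative, so
\[
\Phi\geq2\ip hw+\ip g{Kg}\geq2\ip h{(I-K^2)h}+2\ip{Kh}{Kh}=2\ip hh .
\]
Also $\ip w{K^{k-2}w}=\ip h{K^{k-2}(I-K^2)^2h}$. Taking $\theta=1-\lambda^2$ shows that $\lambda^{k-2}(1-\lambda^2)^2\leq2\kappa_k$ on $[-1,1]$, and the result follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:Average}]
Let $G\in\mathcal{A}_d$ have $n$ vertices, maximum degree at most $\Delta$, and diameter at most $k$. Put $\eta:=\sqrt{d/\Delta}=o(1)$. Call a vertex \emph{high} if its degree exceeds $\eta\Delta$, and \emph{low} otherwise. At most $\eta n$ vertices are high. We count directed paths of length at most $k$ between distinct low vertices.

There are at most $2dn\Delta^{k-2}$ paths of length less than $k$. The sum of $\deg(v)^2$ over the low vertices is at most $\eta\Delta\cdot dn$. So at most $k\eta\,dn\Delta^{k-1}$ paths of length $k$ have a low interior vertex.

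For the remaining paths, let $\Delta K$ be the adjacency matrix of the subgraph induced by the high vertices. Let $\Delta w_v$ be the number of low neighbours of the high vertex $v$. Then $w+K\one\leq\one$. Counting ends of edges gives $\Delta\Phi\leq dn$. By Lemma~\ref{lem:Matrix}, the number of remaining paths is at most
\[
\Delta^k\ip w{K^{k-2}w}\leq\kappa_k\,dn\Delta^{k-1}.
\]
Every ordered pair of distinct low vertices is joined by one of the paths counted. Hence
\[
(1-\eta)n\big((1-\eta)n-1\big)\leq(\kappa_k+k\eta+2/\Delta)\,dn\Delta^{k-1},
\]
which gives the bound.
\end{proof}

The cases of equality in Lemma~\ref{lem:Matrix} suggest the constructions. For odd $k$ all high vertices should look alike. For even $k$ they should form a bipartite graph, with the low vertices attached to one side.

\begin{lemma}\label{lem:Hubs}
Fix $k\geq3$, an integer $\delta\geq1$, and $0<\theta<1$. There is a graph with maximum degree at most $(1+o(1))\Delta$, average degree at most $\delta\alpha(\theta)+o(1)$, and $(1+o(1))\,\delta\beta(\theta)\Delta^{k-1}$ vertices. It has a set of $O(\Delta^{k-2})$ vertices, called \emph{hubs}, such that any two vertices $u,v$, possibly equal, are joined by a sequence $u=u_0,u_1,\dots,u_k=v$ in which $u_1,\dots,u_{k-1}$ are hubs and consecutive terms are adjacent or are the same hub.
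\end{lemma}

\begin{proof}
Put $\mu_1:=\delta^2\beta(\theta)/\theta$. For odd $k$, use the template with one part and $A=(1-\theta)$. For even $k$, use the template with two parts given by
\[
A=\begin{pmatrix}0&1-\theta\\1&0\end{pmatrix},\qquad \mu_2:=(1-\theta)\mu_1 .
\]
In both cases $\delta^2(A^{k-2})_{11}=\mu_1$. Apply Proposition~\ref{prop:Templates} with $k-2$ in place of $k$. The vertices of the resulting graph are the hubs, and $|V_1|=(1+o(1))\mu_1\Delta^{k-2}$.

For each $x\in V_1$, add $\floor{\theta\Delta/\delta}$ new vertices, each adjacent to $x,\rho x,\dots,\rho^{\delta-1}x$. A vertex of $V_1$ gains at most $\theta\Delta$ neighbours. By Proposition~\ref{prop:Templates}, any two new vertices have neighbours that are joined by a path of at most $k-2$ edges through hubs.

Next use Lemma~\ref{lem:deBruijn} to add a graph of diameter at most $k-1$ on the hubs. Its maximum degree is $O(\Delta^{(k-2)/(k-1)})=o(\Delta)$. The required sequences now exist for all pairs, since a short sequence can be lengthened by repeating a hub.

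The number of vertices is $(1+o(1))|V_1|\theta\Delta/\delta$, as claimed. Apart from a term $o(\Delta^{k-1})$, the sum of the degrees is at most $(1+\theta)\Delta|V_1|$ for odd $k$, and at most $2\Delta|V_1|$ for even $k$. This gives the stated average degree.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:Average}]
Fix $\eps>0$ and $\theta\in(\theta_k,1)$, so that $\alpha(\theta)<\alpha_k$. At the end we let $\eps\to0$ and $\theta\to\theta_k$, and use $\beta(\theta_k)=\kappa_k\alpha_k$. If $d=\delta\alpha_k$ for a fixed integer $\delta$, then Lemma~\ref{lem:Hubs}, applied with $(1-\eps)\Delta$ in place of $\Delta$, gives the result.

Now suppose that $d\to\infty$. We use a direct product, as in \cite{PW}. Put $Q:=\floor{d/\alpha_k}$ and $\Delta_0:=(1-\eps)\Delta/Q$. Both tend to infinity. Let $G_0$ be the graph from Lemma~\ref{lem:Hubs} with $\delta=1$ and with $\Delta_0$ in place of $\Delta$. By Theorem~\ref{thm:CK}, there is a graph $Y$ with maximum degree at most $Q-1$, diameter at most $k$, and $(1+o(1))Q^k$ vertices.

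Define $G$ on $V(G_0)\times V(Y)$ by joining distinct vertices $(u,x)$ and $(v,y)$ when $u,v$ are adjacent or are the same hub, and $x,y$ are adjacent or equal. The degree of $(u,x)$ is at most $Q\deg(u)$, plus $Q$ if $u$ is a hub. So for large $\Delta$, the graph $G$ has maximum degree at most $\Delta$ and average degree at most $Q(\alpha(\theta)+o(1))\leq d$. The sequences in Lemma~\ref{lem:Hubs} show that $G$ has diameter at most $k$. Finally,
\[
|V(G)|=(1+o(1))\,Q^k\beta(\theta)\Delta_0^{k-1}=(1+o(1))(1-\eps)^{k-1}\,\frac{\beta(\theta)}{\alpha_k}\,d\,\Delta^{k-1}.\qedhere
\]
\end{proof}

\begin{corollary}
Let $k\geq3$. If $n/\Delta^{k-1}\to\infty$ and $n/\Delta^k\to0$, then
\[
e_k(n,\Delta)=(1+o(1))\,\frac{n^2}{2\kappa_k\,\Delta^{k-1}} .
\]
In particular, $e_3(n,\Delta)\sim\frac{11+5\sqrt5}{4}\,n^2/\Delta^2$ and $e_4(n,\Delta)\sim\frac{27}{4}\,n^2/\Delta^3$.
\end{corollary}

\begin{proof}
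Fix $\eps>0$ and put $d:=(1+\eps)n/(\kappa_k\Delta^{k-1})$. The preceding proof gives a graph $G\in\mathcal{A}_d$ with $(1+\eps+o(1))n$ vertices. Only $o(n)$ of its vertices have a hub as first coordinate, and only these occur inside the paths that we used. So we may delete other vertices until exactly $n$ remain, keeping the diameter at most $k$. This proves the upper bound on $e_k(n,\Delta)$.

It also shows that an extremal graph has average degree $o(\Delta)$. The lower bound then follows from the upper bound in Theorem~\ref{thm:Average}.
\end{proof}

Two questions about sparse classes remain open. We do not know the leading constant for fixed $d$ that is not a multiple of $\alpha_k$. Nor do we know it for graphs of given arboricity, where the exponent of $\Delta$ is $\floor{k/2}$ by \cite{PW}.

\section{Colourable Graphs}\label{sec:Colour}

Let $\mathcal{C}_c$ be the class of $c$-colourable graphs.

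\begin{theorem}\label{thm:Colour}
Let $c\geq3$ and $k\geq2$, and put $\eps_0:=(c-1)^{-2\floor{k/2}}$. Then
\[
N(\Delta,k,\mathcal{C}_c)\geq(1-\eps_0+o(1))\Delta^k ,
\]
with equality if $k$ is even or $k\geq c$. In particular, equality holds for $c=3$ and all $k\geq2$.
\end{theorem}

\begin{proof}[Proof of the lower bound]
Let $A_c$ be the adjacency matrix of $K_c$ divided by $c-1$. With $\lambda:=-1/(c-1)$, the diagonal entries of $A_c^k$ equal $(1+(c-1)\lambda^k)/c$, and the other entries equal $(1-\lambda^k)/c$. The least entry is $(1-\eps_0)/c$. Apply Theorem~\ref{thm:Main} to $A_c$ with $\mu_i:=(1-\eps_0)/c$. The parts are independent sets, because $A_c$ has zero diagonal.
\end{proof}

The upper bound uses the observation behind Hoffman's bound \cite{Hof}, that a proper colouring forces negative eigenvalues. Extra care is needed because the graph may be irregular.

\begin{proof}[Proof of the upper bound]
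Fix $0<\eps<\eps_0$ and put $\gamma:=1-\eps>\frac34$. Suppose that for arbitrarily large $\Delta$ there is a graph in $\mathcal{C}_c$ with maximum degree at most $\Delta$, diameter at most $k$, and $n\geq\gamma\Delta^k$ vertices. In this proof we use the inner product $\ip fg:=\frac1n\sum_vf(v)g(v)$.

Let $\Delta P$ be the adjacency matrix, and let $J$ be the matrix with all entries $1/n$. Put $B:=\sum_{j<k}\Delta^{j-k}P^j$, whose row sums are $o(1)$. Any two vertices are joined by a walk of length at most $k$, so
\begin{equation}\label{eq:Split}
P^k=\gamma J+E-B\qquad\text{with }E\geq0 .
\end{equation}
The symmetric matrix $E$ has row sums at most $\eps+o(1)$. Hence $\|E-B\|\leq\eps+o(1)$.

Put $s:=\one-P^k\one$, so that every entry of $s$ lies in $[0,\eps+o(1)]$. Let $\sigma:=\ip s\one$ and $\tau:=1-\ip{P\one}\one$. For large $\Delta$ we have $\one\geq P\one\geq P^2\one\geq P^k\one\geq\frac34\one$. Therefore
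\begin{equation}\label{eq:Deficit}
\sigma\geq1-\ip{P\one}{P\one}=\ip{\one-P\one}{\one+P\one}\geq\tfrac74\tau .
\end{equation}

Take a proper colouring that uses all $c$ colours. Let $\one_i$ be the indicator of the $i$-th colour class, and let $\pi_i:=\ip{\one_i}\one$. Let $\mathcal{F}$ be the space of combinations of the $\one_i$ that are orthogonal to $\one$. Let $x_1,\dots,x_n$ be orthonormal eigenvectors of $P$, with eigenvalues $1\geq\lambda_1\geq\dots\geq\lambda_n\geq-1$. Let $w_l$ be the squared norm of the projection of $x_l$ onto $\mathcal{F}$. Computing the trace of the compression of $P^j$ to $\mathcal{F}$ in two ways gives
\[
T_j:=\sum_lw_l\lambda_l^j=\sum_{i=1}^c\frac{\ip{\one_i}{P^j\one_i}}{\pi_i}-\ip\one{P^j\one}.
\]
In particular $T_0=c-1$. Since the colour classes are independent, $T_1=-(1-\tau)$.

\smallskip\emph{Even $k$.} Put $\sigma_i:=\ip s{\one_i}$. By \eqref{eq:Split},
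\[
\ip{\one_i}{P^k\one_i}=\ip{\one_i}{P^k\one}-\ip{\one_i}{P^k(\one-\one_i)}\leq\pi_i-\sigma_i-\gamma\pi_i(1-\pi_i)+o(\pi_i).
\]
Independence also gives $\frac34\pi_i\leq\ip{\one_i}{P\one}=\ip{P\one_i}{\one-\one_i}\leq1-\pi_i$. Together with \eqref{eq:Deficit}, this yields
\[
T_k\leq(c-1)\eps-\sum_i\frac{1-\pi_i}{\pi_i}\,\sigma_i+o(1)\leq(c-1)\eps-\tau+o(1).
\]
On the other hand, convexity and the inequality $k(c-1)^{1-k}\leq1$ give
\[
T_k\geq(c-1)^{1-k}(1-\tau)^k\geq(c-1)\eps_0-\tau .
\]
This contradicts $\eps<\eps_0$.

\smallskip\emph{Odd $k\geq c$.} By \eqref{eq:Split} we have $\ip{\one_i}{P^k\one_i}\geq\gamma\pi_i^2-o(\pi_i)$. Hence
\begin{equation}\label{eq:OddLower}
T_k\geq\gamma-(1-\sigma)-o(1)=\sigma-\eps-o(1).
\end{equation}
Put $a:=1/(c-1)$, so that $\eps_0=a^{k-1}$. Let $\ell(\lambda):=ka^{k-1}\lambda+(k-1)a^k$ be the tangent to $\lambda^k$ at $-a$. Since $ka^{k-1}\leq\frac34$, the values of $T_0$ and $T_1$ and \eqref{eq:Deficit} give
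\[
\sum_lw_l\,\ell(\lambda_l)=-\eps_0+ka^{k-1}\tau\leq-\eps_0+\tfrac37\sigma .
\]

We claim that $\lambda_l^k\leq\ell(\lambda_l)$ for $l\geq2$. For $\lambda_l\leq0$ this holds by concavity. For $\lambda_l>0$, use \eqref{eq:Split} and the fact that $J$ has rank one, which give $\lambda_l^k\leq\|E-B\|<\eps_0$. Also $\eps_0\leq\ell(0)\leq\ell(\lambda_l)$, because $k\geq c$. This proves the claim.

It remains to treat $l=1$. If $k=3$, then $c=3$ and
\[
\lambda_1^3-\ell(\lambda_1)=(\lambda_1+\tfrac12)^2(\lambda_1-1)\leq0.
\]
If $k\geq5$, then $\eps<\frac1{16}$. Write $x_1=b\one+y$ with $y\perp\one$ and $|b|\leq1$. Then $\lambda_1^kx_1=b(\one-s)+(E-B)y$. Taking the inner product with $y$ gives
\[
(\lambda_1^k-\|E-B\|)\,\|y\|\leq\|s\| .
\]
Here $\lambda_1^k\geq\ip{P^k\one}\one\geq\frac34$ and $\|s\|^2\leq\sigma/16$. Hence $w_1\leq\|y\|^2\leq\sigma/4$. Also $\lambda_1^k-\ell(\lambda_1)\leq1$.

In both cases $T_k\leq-\eps_0+\frac37\sigma+\frac14\sigma\leq\sigma-\eps_0$. This contradicts \eqref{eq:OddLower}.
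\end{proof}

We do not know the constant for odd $k<c$.

\section{Triangle-Free Graphs}\label{sec:Triangle}

Let $\mathcal{T}$ be the class of triangle-free graphs.

\begin{theorem}\label{thm:Triangle}
For every $k\geq2$ we have $N(\Delta,k,\mathcal{T})=(1+o(1))\Delta^k$. For $k\geq4$, the lower bound of Theorem~\ref{thm:Colour} is attained by triangle-free graphs.
\end{theorem}

The upper bound is the Moore bound. For $k\geq3$ we use a template that comes from the double-error-correcting BCH code; compare \cite{GPZ}. Let $q=2^m$, where $m\geq7$ is odd. Let $F$ be the Cayley graph of the additive group $\F_q^2$ with generators $(x,x^3)$, $x\neq0$. Let $P$ be its adjacency matrix divided by $q-1$.

\begin{lemma}\label{lem:BCH}
The graph $F$ is triangle-free. Distinct vertices with the same first coordinate are non-adjacent and have no common neighbour. Moreover, $(P^k)_{ij}\geq(1-10/q)q^{-2}$ if $k\geq4$, or if $k=3$ and $i\neq j$.
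\end{lemma}

\begin{proof}
No generator has first coordinate $0$, and two generators whose first coordinates sum to $0$ are equal. This proves the second statement.

Walks of length $3$ with displacement $(a,b)$ correspond to non-zero $x,y,z$ with $x+y+z=a$ and $x^3+y^3+z^3=b$. Put $u:=x+y$ and $v:=y+z$. Given $a$, the pair $(u,v)$ determines $(x,y,z)=(a+v,a+u+v,a+u)$, and the second equation becomes
\[
uv(u+v)=a^3+b .
\]
If $(a,b)=(0,0)$, this forces $xyz=0$. So $F$ is triangle-free.

Now let $(a,b)\neq(0,0)$. Since $m$ is odd, cubing permutes $\F_q$. Writing $v=uw$, we obtain one solution for each $w\notin\{0,1\}$ when $a^3+b\neq0$. When $a^3+b=0$ there are $3q-2$ solutions. The condition $z=0$ gives $x+y=a$ and $axy=a^3+b$, which has at most two solutions; the same holds for $x=0$ and $y=0$. So there are at least $q-8$ walks, and $(P^3)_{ij}\geq(1-8/q)q^{-2}$ for $i\neq j$.

For $k\geq4$, each entry of $P^{k-3}$ is at most $1/(q-1)$. Hence $(P^k)_{ij}\geq(1-\frac1{q-1})(1-\frac8q)q^{-2}$ for all $i$ and $j$.
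\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Triangle} for $k\geq3$]
Apply Theorem~\ref{thm:Main} to $P$ with $\mu_i:=(1-10/q)q^{-2}$. The resulting graph $G$ maps homomorphically to $F$, so it is triangle-free. For $k\geq4$ it has diameter at most $k$, and we let $q\to\infty$. For the second statement of the theorem, use the template $A_c\otimes P$ in the same way.

For $k=3$, we must still join pairs that lie in the same part. Choose a subgroup $T=T_1\oplus T_2\oplus T_3$ of $\{0\}\times\F_q$, where $T_j=\{0,t_{j1},t_{j2},t_{j3}\}$ has order $4$. Let $U=U_1\oplus U_2\oplus U_3$, where the $U_l$ are $\F_2$-spaces of equal size. Take $U$ as large as possible subject to $|U|\leq|V_i|$ for all $i$. Let $\Gamma$ be the Cayley graph of $T\times U$ with generators
\[
(t_{jl},u),\qquad j,l\in[3],\quad u\in U_l,\quad\text{where $u\neq0$ if $j=l$}.
\]
If three generators sum to zero, their first coordinates are $t_{j1},t_{j2},t_{j3}$ for a single $j$. But then their sum has a non-zero component in $U_j$. So $\Gamma$ is triangle-free. On the other hand, each $(0,u)$ with $u\neq0$ is a sum of three generators: choose $j$ so that $u$ has a non-zero component in $U_j$.

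Identify each coset of $T$ in $\F_q^2$ with $T$ by a translation. Map each part $V_i$ onto $U$, with at most $9$ vertices over each element. Within each coset, join two vertices when their images in $T\times U$ are adjacent in $\Gamma$. Any two vertices of one part are now at distance at most $3$; those with the same image have a common neighbour. Degrees have grown by at most $81|U|^{1/3}\leq81q^{-2/3}\Delta$.

No triangle consists of three new edges. Any other triangle with a new edge would give an edge of $F$, or a path of length $2$ in $F$, between distinct vertices of one coset. Lemma~\ref{lem:BCH} excludes both. Letting $q\to\infty$ completes the proof.
\end{proof}

For $k=2$ a template is not enough, since adjacent parts must be joined by paths of length $2$ that avoid the edges between them exactly. We use a lift of a polarity graph, and place a Cayley graph inside each fibre. This Cayley graph is a variant of the triangle-free graph on $\mathbb{Z}_p^2$ in \cite{PW}.

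\begin{lemma}\label{lem:SumFree}
Fix $r\geq1$. For every large prime $p$ there are pairwise independent linear forms $\phi_1,\dots,\phi_r$ on $\F_p^2$, and a set $S=-S\subseteq\F_p^2$ with $|S|\leq4p$, such that:
\begin{enumerate}[\upshape(a)]
\item no three elements of $S$, not necessarily distinct, sum to zero;
\item $\phi_i(S)=\F_p\setminus\{0\}$ for each $i$;
\item all but at most $14p$ elements of $\F_p^2$ lie in $S+S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L:=\{10,10^2,\dots,10^r\}$ and $Z:=\{0,\pm1,\pm2\}$, viewed in $\F_p$. Put $\phi_i(a,b):=b-10^ia$, and
\[
S:=\{\pm(1,b):b\notin L\cup Z\}\cup\{\pm(a,1):a\notin L^{-1}\cup Z\}.
\]

(a) Two of the three elements are of the same kind, say the first kind. Their first coordinates sum to $0$ or $\pm2$. The third element has first coordinate $\pm1$ or outside $Z$, so the total is non-zero.

(b) By the definition of $S$, no $\phi_i$ vanishes on an element of $S$. Let $h\neq0$ and $\lambda:=10^i$. Both $(1,\lambda+h)$ and $-(1,\lambda-h)$ are mapped to $h$ by $\phi_i$. One of them lies in $S$, since for large $p$ the element $2\lambda$ is not a sum of two elements of $(L\cup Z)\setminus\{\lambda\}$.

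(c) Suppose that $a,b\notin\{0,\pm1,\pm2,\pm3\}$, which excludes at most $14p$ pairs. For signs $e,e'\in\{1,-1\}$ write
\[
(a,b)=(e,\,b-e')+(a-e,\,e').
\]
The first summand lies in $S$ unless $b=e\lambda+e'$ for some $\lambda\in L$. The second lies in $S$ unless $a=e'/\lambda+e$ for some $\lambda\in L$. The $4r$ integers $\pm\lambda\pm1$ are distinct, as are the $4r$ rationals $\pm1/\lambda\pm1$, and they remain distinct modulo a large prime. So each summand rules out at most one of the four choices of signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Triangle} for $k=2$]
Let $D$ be a prime, and let $X$ be the polarity graph of order $D$ \cite{ER,Brown}. It has $D^2+D+1$ vertices, maximum degree $D+1$, diameter $2$, and no $4$-cycle. So each edge lies in at most one triangle. Call the triangles, and the edges that lie in no triangle, \emph{blocks}.

Apply Lemma~\ref{lem:SumFree} with $r=D+1$. At each vertex $x$, assign distinct forms $\phi_{x,B}\in\{\phi_1,\dots,\phi_r\}$ to the blocks $B$ that contain $x$. Orient the edges of $X$ arbitrarily. Define a graph $G$ on $V(X)\times\F_p^2$ with the following edges:
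\begin{itemize}
\item $(x,u)$ is adjacent to $(x,u+s)$ for each $s\in S$;
\item if an edge of the block $B$ is oriented from $x$ to $y$, then $(x,u)$ is adjacent to $(y,v)$ whenever $\phi_{y,B}(v)=\phi_{x,B}(u)+1$.
\end{itemize}
The maximum degree of $G$ is at most $(D+5)p$.

We check that $G$ is triangle-free. There is no triangle inside a fibre $\{x\}\times\F_p^2$, by (a). If two vertices of one fibre have a common neighbour in another fibre, then some $\phi_i$ vanishes on their difference, so they are non-adjacent by (b). A triangle meeting three fibres lies over a single block. Adding its three equations gives $\pm1\pm1\pm1=0$, which is false.

Next we show that vertices $(x,u)$ and $(y,v)$ with $x\neq y$ are at distance at most $2$. Suppose first that $x$ and $y$ are non-adjacent, with common neighbour $z$. The edges $zx$ and $zy$ lie in different blocks. So adjacency to $(x,u)$ and to $(y,v)$ imposes two independent affine conditions on the fibre over $z$, and these have a common solution.

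Suppose now that $xy$ is an edge of the block $B$, oriented from $x$ to $y$. Put $h:=\phi_{y,B}(v)-\phi_{x,B}(u)-1$. If $h=0$, the two vertices are adjacent. Otherwise (b) gives $s\in S$ with $\phi_{x,B}(s)=h$, and $(x,u+s)$ is a common neighbour.

By (c), each vertex of $G$ is therefore at distance more than $2$ from at most $14p$ vertices. Extend $G$ to a maximal triangle-free graph on the same vertex set. This graph has diameter $2$. Every added edge joins vertices that were at distance more than $2$ in $G$, so the maximum degree is at most $(D+19)p$.

Taking $p$ to be the largest prime with $(D+19)p\leq\Delta$ gives
\[
N(\Delta,2,\mathcal{T})\geq(1-o(1))\Big(\frac{D}{D+19}\Big)^2\Delta^2 .
\]
Now let $D\to\infty$.
\end{proof}

\begin{corollary}
The least maximum degree of a triangle-free $n$-vertex graph of diameter $2$ is $(1+o(1))\sqrt n$.
\end{corollary}

\begin{proof}
The lower bound is the Moore bound. Fix a small $\eps>0$. For large $n$, the construction above gives a triangle-free graph of diameter $2$ with maximum degree at most $(1+\eps)\sqrt n$ and with $n_0$ vertices, where $(1-\eps)n\leq n_0\leq n$. Choose $n-n_0$ of its vertices at random, and replace each by two non-adjacent twins. The graph remains triangle-free with diameter $2$. By Hoeffding's inequality, with high probability no degree grows by more than $3\eps\sqrt n$.
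\end{proof}

\end{document}
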